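\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zp}{\mathbb{Z}/p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Om}{\Omega}
\newcommand{\bk}{{\overline{k}}}
\newcommand{\SX}{X_\bk}
\newcommand{\SY}{Y_\bk}
\newcommand{\SM}{M_\bk}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\CHO}{\overline{CH}}
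\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\title{Wu classes and the Main Tool Lemma\\ without special correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zainoulline proved that the function field of a variety of dimension
$p^s-1$ with a special correspondence creates no new rational cycles
modulo $p$ in codimensions less than $(p^s-1)/(p-1)$.
We show that in codimensions less than $p^{s-1}$ this is caused by a
single Chern number: it holds for every geometrically cellular variety
with a $\nu_s$-point and, up to homological equivalence, for every variety
with a $\nu_s$-point. The bound $p^{s-1}$ is optimal for all $p$ and $s$.
Our main theorem interpolates between the two bounds and has
Zainoulline's theorem as an extreme case.
We also give an integral version, for which the bound is linear in $s$.

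\noindent
MSC: 14C15, 14C25, 55N22
\end{abstract}

\section{Introduction}

The Main Tool Lemma of A.~Vishik \cite{Vi07} says that rationality of a
cycle modulo $2$ of small codimension can be tested over the function
field of a large quadric. K.~Zainoulline \cite{Za09} obtained a version
for every prime $p$, where the quadric is replaced by a variety with a
special correspondence in the sense of M.~Rost. This is a very
restrictive condition. It forces the motive of the variety to contain a
summand of the shape of a Rost motive, and most quadrics do not satisfy it.

Here we remove the special correspondence, keep only one of its numerical
consequences, and determine exactly how much of the range of codimensions
survives. The new ingredient is a Wu class. It gives a cycle over the
base field which has a non-zero Rost number and is geometrically
numerically trivial. We integrate against this cycle instead of the
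fundamental class.

Throughout, $k$ is a field of characteristic $0$ with algebraic closure
$\bk$. The letter $Y$ stands for a smooth quasi-projective $k$-variety,
and $X$ for a smooth projective geometrically irreducible $k$-variety
all of whose closed points have degree divisible by $p$.
Chow groups $\CH$, algebraic cobordism $\Om$ and the Lazard ring $\LL$
are localised at $p$. We put $\Ch=\CH/p$ and $\CHO=\CH/\text{torsion}$.
A class $y$ on $\SY$ is \emph{defined over $k$} if it comes from $Y$, and
\emph{defined over $k(X)$} if $y_{\bk(X)}$ comes from $Y_{k(X)}$.

\begin{dfn}
We call $X$ \emph{$d$-splitting} if, for all $Y$ and all $m<d$, every
class in $\Ch^m(\SY)$ or in $\CHO^m(\SY)/p$ which is defined over $k(X)$
is defined over $k$. (Only the second group is considered in \cite{Za09}.)

Let $Z$ be a smooth projective variety of positive dimension and let
$\xi_i$ be the Chern roots of $T_Z$. The \emph{Rost number} of $Z$ is
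$$
\eta_p(Z)=\tfrac1p\deg\prod_i(1+\xi_i^{p-1})^{-1}\in\zp .
$$
For $s\ge1$, a \emph{$\nu_s$-point} of $X$ is a morphism $Z\to X$ with
$\dim Z=p^s-1$ and $\eta_p(Z)\ne0$.
\end{dfn}

\begin{ex}\label{known}
The closest earlier results are the following.
\begin{enumerate}
\item[(a)] For a quadric of dimension $n$ and $p=2$, Vishik's lemma covers
the codimensions less than $[\frac{n+1}2]$ \cite[Cor.~3.5]{Vi07}.
He gave an integral version for certain quadrics in \cite{Vi10}.
A.~Lavrenov and P.~Sechin \cite{LS25} proved an analogue for quadrics in
Morava K-theory.
\item[(b)] Let $X$ have a special correspondence. By Rost's results
\cite{Ro06}, recalled in \cite[Sect.~3]{Za09}, we have $\dim X=p^s-1$ and
$\eta_p(X)\ne0$, and the motive of $X$ has a summand $M$ with
$\SM\simeq\bigoplus_{i=0}^{p-1}\zp\{di\}$, where $d=\frac{p^s-1}{p-1}$.
The main theorem of \cite{Za09} states that $X$ is $d$-splitting for
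$\CHO/p$, and that $d$ is optimal.
\item[(c)] N.~Karpenko and A.~Merkurjev \cite{KM13} proved that
$\CH^m(Y)\to\CH^m(Y_{k(X)})$ is onto for $m<\frac{p^s-1}{p-1}$ if $X$ is an
$A$-trivial $p$-generic splitting variety of a symbol of degree $s+1$.
R.~Fino \cite{Fi13} has similar results for some exceptional homogeneous
varieties.
\end{enumerate}
\end{ex}

All these results concern particular families of varieties.
Our main theorem is general.

\begin{thm}\label{mthm}
Suppose that $X$ has a $\nu_s$-point, and put $q=p^{s-1}$.
Let $M$ be a summand of the Chow motive of $X$ with $\zp$-coefficients,
for instance the whole motive, such that $\Ch_0(\SM)\neq0$ and
\begin{equation}\label{N}\tag{N}
\text{every numerically trivial class in }\Ch_{q-1}(\SM)\text{ is zero.}
\end{equation}
\begin{enumerate}
\item[(a)] The variety $X$ is $p^{s-1}$-splitting.
\item[(b)] Let $0\le t\le s-1$. If all classes in $\Ch_{q-p^j}(\SM)$,
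$t\le j\le s-2$, are defined over $k(X)$, then $X$ is
$(p^{s-1}+p^{s-2}+\dots+p^t)$-splitting.
\end{enumerate}
\end{thm}

Numerical triviality is meant modulo $p$, so \eqref{N} holds whenever $\SM$
is a sum of Tate motives. In the situation of \ref{known}.(b) the groups
$\Ch_{q-p^j}(\SM)$, $j\le s-2$, vanish, and we may take $t=0$. This gives

\begin{cor}\label{mcor}
Let $\dim X=n=p^s-1$ and $\eta_p(X)\ne0$.
If $\SX$ is cellular, then $X$ is $\frac{n+1}p$-splitting.
If $X$ has a special correspondence, then it is $\frac n{p-1}$-splitting.
\end{cor}

For $p=2$ the first bound is Vishik's bound for quadrics. The second
assertion is the theorem of \cite{Za09}, now with torsion included. In
particular, that theorem does not need the $A$-triviality hypothesis
suggested in \cite[Sect.~1]{KM13}.

Without any geometric hypothesis on $X$ we prove

\begin{thm}\label{anyX}
Suppose that $X$ has a $\nu_s$-point.
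\begin{enumerate}
\item[(a)] Let $m<p^{s-1}$ and let $y\in\Ch^m(\SY)$ be defined over $k(X)$.
Then some cycle defined over $k$ has the same class as $y$ in
$H^{2m}_{et}(\SY,\mu_p^{\otimes m})$. Hence, if $\SY$ is cellular,
$y$ itself is defined over $k$.
\item[(b)] Assume that $p^s$ does not divide $(pm)!$, for example that
$m\le\frac{p-1}p s$. Then every class in $\CHO^m(\SY)$ or in $\CHO^m(\SY)/p$
which is defined over $k(X)$ is defined over $k$.
\end{enumerate}
\end{thm}

In the cellular case one can instead weaken the numerical hypothesis.
Let $v_j\in\LL$ be the class of a smooth hypersurface of degree $p$ in
$\PP^{p^j}$, so that $v_0=p$.

\begin{thm}\label{height}
Suppose that $\SX$ is cellular and that $X$ receives a morphism from a
smooth projective variety $Z$, of any dimension, with
$[Z]\notin(v_0,\dots,v_{s-1})$. Then $X$ is $p^{s-1}$-splitting.
\end{thm}

The bound $p^{s-1}$ is optimal in all three theorems.

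\begin{thm}\label{opt}
For all $p$ and $s\ge1$ there are, over a suitable field, a projective
homogeneous variety and a variety of dimension $p^s-1$, each of which has a
$\nu_s$-point and satisfies the following for some geometrically
cellular $Y$, $Y'$.
\begin{enumerate}
\item[(a)] Some class in $\Ch^{p^{s-1}}(\SY)$ is defined over the function
field but not over $k$.
\item[(b)] Some class in $\CHO^s(Y'_\bk)$ is defined over the function field
but not over $k$.
\end{enumerate}
\end{thm}

\begin{rem}
By (b), Theorem~\ref{anyX}.(b) is optimal for $s\le p$, and optimal up to
the factor $\frac{p-1}p$ in general. We do not know the exact integral
bound for all $s$, nor whether Theorem~\ref{mthm}.(b) is optimal for
$0<t<s-1$. We also do not know whether \eqref{N} can be omitted from
Theorem~\ref{mthm}.(a). By Theorem~\ref{anyX}.(a), only homologically
trivial cycles are in question.
\end{rem}

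\section{Operations and Wu classes}

This section provides the two tools of the proof: an operation which reads
off the coefficients of the $v_j$ in a cobordism class, and the Wu class.

\begin{ntt}\label{vishik}
A theory is \emph{free} if it has the form $\Om\otimes_\LL R$. Let $A$ be a
free theory and $B$ an oriented cohomology theory with localisation.
We use two theorems of Vishik.
\begin{enumerate}
\item[(V1)] \cite[Sect.~5]{Vi20} Operations $A^r\to B^{r'}$, not
necessarily additive, correspond bijectively to families of maps on the
spaces $(\PP^\infty)^l$ which preserve zero and commute with pull-backs for
permutations, partial projections, diagonals, point embeddings and Segre
embeddings. The same holds for poly-operations.
\item[(V2)] \cite[Thm.~1.3]{Vi19} Multiplicative operations $A\to B$
correspond bijectively to pairs consisting of a ring homomorphism
$\varphi\colon A(k)\to B(k)$ and a homomorphism $\gamma$ of formal group
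laws from $F_B$ to $\varphi(F_A)$. The operation sends $c_1^A(L)$ to
$\gamma(c_1^B(L))$.
\end{enumerate}
All operations obtained below in this way commute with restriction to $\bk$,
by uniqueness applied to the target $Y\mapsto B(\SY)$.
\end{ntt}

\begin{ntt}\label{lazard}
Put $d_j=\frac{p^j-1}{p-1}$ and $\mm=(p,\LL_{>0})$. The canonical map
$pr\colon\Om\to\CH$ is onto, and the kernel of $\Om\to\Ch$ is $\mm\Om$
\cite{LM07}. We write $\deg$ for the push-forward to the point in any theory.

The ring $\LL$ is polynomial over $\Zl$ with one generator in each positive
dimension, and $v_j$ can be taken as the generator of dimension $p^j-1$.
The ideal $I=(v_0,v_1,\dots)$ consists of the classes whose Chern numbers
are all divisible by $p$. Quillen's idempotent is a graded multiplicative
operation $\varepsilon\colon\Om\to\Om$ with $pr\circ\varepsilon=pr$ and
$\varepsilon(\mm)\subset I$. See \cite{LM07} and \cite{Ra86} for these facts.

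Let $S=\sum S^i\colon\Om\to\CH$ be the multiplicative operation with
$\gamma(x)=x+x^p$, where $S^i$ raises the codimension by $i(p-1)$. These are
the Chow traces of Landweber-Novikov operations used in \cite{Za09}.
Modulo $p$ we have $S^i=P^i\circ pr$, where $P^i$ is the reduced power
operation. So we may put $\eta_p(u)=S(u)/p\in\zp$ for $u\in\mm$. This
extends the Rost number and vanishes on $\mm^2$.

On a hypersurface of degree $p$ in $\PP^{p^j}$ with hyperplane class $h$,
the product $\prod(1+\xi_i^{p-1})^{-1}$ is a polynomial in $h$ congruent to
$(1+h^{p-1})^{-1}$ modulo $p$. Hence $\eta_p(v_j)=(-1)^{d_j}$.
Any $u\in\LL$ of dimension $n=p^s-1$ is congruent to some $av_s$ modulo
decomposable elements, and $\eta_p(u)\neq0$ if and only if $a$ is a unit.
Equivalently, the additive Chern number $\sigma_n(u)$, given by
$\sum\xi_i^n$, is not divisible by $p^2$.

By our assumption on $X$ we have $\deg\Om(X)\subset I$. Therefore
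$\eta_p\circ\deg$ kills $\mm\Om(X)$ and induces a homomorphism
$$
\eta_X\colon\Ch(X)\to\zp .
$$
\end{ntt}

The next operation is a Chow trace of Vishik's symmetric operations
(cf.~\cite{Vi16} and \cite[Sect.~2]{Za09}).

\begin{lem}\label{phi}
Let $e\ge1$ and $r\le e$. There is an operation
$\phi\colon\Om^r\to\Ch^{r+e(p-1)}$ such that
$$
\phi\Big(\sum_jv_j\beta_j\Big)=\sum_j(-1)^{d_j}P^{e-d_j}(pr(\beta_j)).
$$
\end{lem}

\begin{proof}
Let $\delta=1$ if $r=e$ and $\delta=0$ otherwise. The class
$S^e(\alpha)-\delta\,pr(\alpha)^p$ is divisible by $p$, since $P^e$ is the
$p$-th power in codimension $e$ and vanishes in smaller codimensions.
On the spaces $(\PP^\infty)^l$ we can divide it by $p$ uniquely and reduce
modulo $p$. By (V1) this extends to an operation $\phi$. The identities
\begin{align*}
\phi(\alpha+\beta)-\phi(\alpha)-\phi(\beta)
&=-\delta\sum_{0<i<p}\tfrac1p\tbinom pi\,pr(\alpha)^ipr(\beta)^{p-i},\\
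\phi(v_j\beta)&=\eta_p(v_j)\,P^{e-d_j}(pr(\beta))
\end{align*}
hold on those spaces because $S$ is a ring homomorphism. By (V1) they hold
everywhere. The first one shows that $\phi$ is additive on $\mm\Om$.
\end{proof}

\begin{ntt}
Put $g(x)=\sum_{i\ge0}(-1)^ix^{p^i}$ and
$w(x)=x/g(x)\in\mathbb Z[[x^{p-1}]]$. Modulo $p$ the series $g$ is the
compositional inverse of $x+x^p$, so
\begin{equation}\label{wmod}
w(x)\equiv1+g(x)^{p-1},\qquad w(x+x^p)\equiv1+x^{p-1}.
\end{equation}
Let $w_i$ be the part of degree $i(p-1)$ of the symmetric series
$\prod_jw(\xi_j)$. For a smooth projective $Z$, evaluating $w_i$ on the
cobordism Chern classes of $T_Z$ gives the \emph{Wu class}
$w_i(Z)\in\Om^{i(p-1)}(Z)$. The rule $R_i([Z])=\deg w_i(Z)$ defines
Landweber-Novikov operations on $\LL$, and $\sum R_i$ is a ring
homomorphism.
\end{ntt}

Part (a) of the following lemma is the classical Wu relation
(cf.~\cite{BP64}).

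\begin{lem}\label{wu}
Let $s\ge2$, $q=p^{s-1}$ and $\dim Z=p^s-1$, so that $w_q(Z)$ has
dimension $q-1$.
\begin{enumerate}
\item[(a)] The image of $w_q(Z)$ in $\Ch(Z_\bk)$ is numerically trivial.
If $k\subset\CC$, its class in $H^*(Z(\CC),\zp)$ is zero.
\item[(b)] For $u\in\LL$ of dimension $p^s-1$ we have
$\eta_p(R_q(u))=\pm\eta_p(u)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\sum P^i$ and $w=\sum w_i$. On any smooth projective variety the
Riemann-Roch formula for $P$ reads
$\deg\big(P(a)\prod(1+\xi_j^{p-1})^{-1}\big)=\deg a$.
By \eqref{wmod}, $P(w)=\prod(1+\xi_j^{p-1})$. Taking $a=wx$ we get
\begin{equation}\label{wuf}
\deg(w_i\cdot x)=\deg P^i(x)\quad\text{in }\zp .
\end{equation}
Since $P^q$ vanishes in codimension $q-1$, the class $w_q(Z)$ is
numerically trivial. Formula \eqref{wuf} also holds in singular cohomology,
where Poincar\'e duality gives the second assertion of (a).

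Taking $x=1$ in \eqref{wuf} we see that $R_i(\mm)\subset\mm$ for all $i$.
Hence $R_q(\mm^2)\subset\mm^2$, and it suffices to prove (b) for $u=v_s$.
Let $V\subset\PP^{p^s}$ be a hypersurface of degree $p$ and
$h=c_1^\Om(\OO(1))$. Stably $T_V=(p^s+1)\OO(1)-\OO(p)$. Moreover
$c_1^\Om(\OO(p))\in\mm[[h]]$, and $\deg h^i\in\mm$ for all $i$. Therefore
$$
R_q(v_s)\equiv c\cdot\deg h^{q(p-1)}=c\,v_{s-1}\mod\mm^2,
$$
where $c$ is the coefficient of $x^{q(p-1)}$ in $w(x)^{p^s+1}$.
Modulo $p$ it is the coefficient of $x^{q(p-1)}$ in $w(x)$, and so in
$g(x)^{p-1}$. The only way to write $q(p-1)$ as a sum of $p-1$ powers of
$p$ is $q+\dots+q$. Thus $c\equiv\pm1$.
\end{proof}

\section{Descent of cycles modulo $p$}

We now prove Theorems~\ref{mthm} and~\ref{anyX}.(a). We first replace $y$
by a family of cycles $\omega$ parametrised by $X$. From the Wu class we
build a cobordism cycle $\zeta$ on $X$ which over $\bk$ is a combination of
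$v_0,\dots,v_{s-1}$, the coefficient of $v_{s-1}$ being a multiple of the
point. Then we apply $\phi$ to the image of $\zeta$ under $\omega$.

\paragraph{I.}
For a correspondence $\omega$ on $X\times Y$ and a class $u$ on $X$ or
$\SX$, write $\omega_\star(u)=p_{Y*}(\omega\cdot p_X^*(u))$.
The group of zero-cycles of degree $0$ on $\SX$ is divisible, since it is
generated by images of Jacobians. So $\Ch_0(\SX)=\zp\cdot pt$.

Let $y\in\Ch^m(\SY)$ be defined over $k(X)$. By the localisation sequence
there are $\omega\in\CH^m(X\times Y)$ and a dense open $U\subset\SX$ such
that $\omega_\bk-1\times y$ vanishes in $\Ch^m(U\times\SY)$. Restricting to
a closed point of $U$ we obtain $y=\omega_\star(pt)$. The same argument
works for $\CHO/p$. Thus $X$ is $d$-splitting if, for all $m<d$,
\begin{equation}\label{star}
\omega_\star(pt)\in\Ch^m(\SY)\text{ is defined over }k
\text{ for all }Y\text{ and all }\omega\in\CH^m(X\times Y).
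\end{equation}
This is obvious for $m=0$, which settles the case $s=1$. From now on
$s\ge2$. We denote a lift of $\omega$ to $\Om^m(X\times Y)$ by $\tilde\omega$.

\paragraph{II.}
Let $f\colon Z\to X$ be the $\nu_s$-point, and let $z_0\in\Ch_{q-1}(X)$ be
the image of $f_*w_q(Z)$. By Lemma~\ref{wu}, $\eta_X(z_0)\ne0$ and $z_0$ is
numerically trivial over $\bk$.

\begin{lem}\label{zeta}
Under the hypotheses of Theorem~\ref{mthm} there is
$\zeta\in\Om_{q-1}(X)$ with
$$
\zeta_\bk=\sum_{j=0}^{s-1}v_j\tilde u_j,\qquad\tilde u_j\in\Om_{q-p^j}(\SX),
$$
such that the images $u_j$ of $\tilde u_j$ in $\Ch(\SX)$ lie in $\Ch(\SM)$
and $u_{s-1}\ne0$.
\end{lem}

\begin{proof}
Let $\pi$ be the projector of $M$ and $\tilde\pi$ any lift of it to
$\Om(X\times X)$. Since $\Ch_0(\SM)\ne0$, we have $p_{1*}(\pi)=1$.
For $a\in\Om(X)$ the projection formula gives
$\deg\tilde\pi_\star(a)=\deg(a\cdot p_{1*}(\tilde\pi))$. Hence
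$\eta_X\circ\pi_\star=\eta_X$.

Put $z=\pi_\star(z_0)$. Then $\eta_X(z)\neq0$. The class $z_\bk$ is
numerically trivial and lies in $\Ch_{q-1}(\SM)$, so it is zero by \eqref{N}.
Choose a lift $\tilde z\in\Om_{q-1}(X)$ of $z$ and put
$$
\zeta=\tilde\pi_\star(\varepsilon(\tilde z)).
$$
This is again a lift of $z$. As $\tilde z_\bk\in\mm\Om(\SX)$, we have
$\varepsilon(\tilde z)_\bk\in I\Om(\SX)$, and for dimension reasons only
$v_0,\dots,v_{s-1}$ are involved. Applying $\tilde\pi_\star$ gives the
required expression with $u_j\in\Ch(\SM)$. Finally,
$v_j\deg\tilde u_j\in\mm^2$ for $j<s-1$. Therefore
$\eta_X(z)=\eta_p(\deg\zeta)=\pm\deg u_{s-1}$, and $u_{s-1}\ne0$.
\end{proof}

\paragraph{III.}
The following formula is valid in the whole range of \cite{Za09}.

\begin{lem}\label{formula}
Let $m<\frac{p^s-1}{p-1}$ and $\omega\in\CH^m(X\times Y)$. For some
non-zero $c\in\zp$ the class
\begin{equation}\label{main}
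c\cdot\omega_\star(pt)+\sum_{j=0}^{s-2}(-1)^{d_j}
P^{\frac{q-p^j}{p-1}}\big(\omega_\star(u_j)\big)\in\Ch^m(\SY)
\end{equation}
is defined over $k$.
\end{lem}

\begin{proof}
The class $\alpha=\tilde\omega_\star(\zeta)\in\Om^r(Y)$ has codimension
$r=m-q+1\le d_s-q=d_{s-1}$. So Lemma~\ref{phi} applies with $e=d_{s-1}$ and
gives $\phi(\alpha)\in\Ch^m(Y)$. Since
$\alpha_\bk=\sum v_j\tilde\omega_\star(\tilde u_j)$, the restriction of
$\phi(\alpha)$ to $\bk$ is \eqref{main}, with $c=\pm\deg u_{s-1}$.
\end{proof}

\paragraph{IV.}
Part (a) of Theorem~\ref{mthm} is the case $t=s-1$ of part (b). To prove (b)
we verify \eqref{star} for $m<\frac{p^s-p^t}{p-1}$ by induction on $m$.

The class $\omega_\star(u_j)$ has codimension $m-(q-p^j)$. Hence the $j$-th
term of the sum in \eqref{main} vanishes if
$m-(q-p^j)<\frac{q-p^j}{p-1}$, that is, if
$$
m<\frac{p^s-p^{j+1}}{p-1}.
$$
This holds for all $j<t$. For $t\le j\le s-2$ the class $u_j$ is defined
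over $k(X)$, and so is $\omega_\star(u_j)$. The latter has codimension less
than $m$, so it is defined over $k$ by induction and step~I. The same is then
true of its reduced powers. Thus the sum over $j$ in \eqref{main} is defined
over $k$, and hence so is $\omega_\star(pt)$. This proves Theorem~\ref{mthm}.

\paragraph{V.}
We turn to Theorem~\ref{anyX}.(a). Let $m<q$. By step~I we must show that
the cohomology class of $\omega_\star(pt)$ is the class of a cycle on $Y$.
The data descend to a finitely generated field, and \'etale cohomology is
unchanged by extensions of algebraically closed fields. So we may assume
$k\subset\CC$ and use singular cohomology and the realization
$\Om^*\to MU^{2*}_{(p)}$.

Put $v=v_{s-1}$. Let $J\subset\LL$ be generated by $p$ and all polynomial
generators other than $v$. Let $E=MU_{(p)}/J$ be the connective Morava
K-theory spectrum, regarded as an $MU$-module. We have $\pi_*E=\Fp[v]$ and
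$E/v=H\Fp$. Let $\zeta$ now be the multiple of $f_*w_q(Z)$ by a unit,
chosen so that $\deg\zeta\equiv v$ modulo $J$. Consider the exact sequence
$$
\Fp\cdot pt=E_0(X(\CC))\xrightarrow{\ v\ }E_{2q-2}(X(\CC))
\to H_{2q-2}(X(\CC),\Fp).
$$
By Lemma~\ref{wu}.(a), the class of $\zeta$ in the middle group is a multiple
of $v\cdot pt$. Comparing degrees, it equals $v\cdot pt$. The realization of
$\alpha=\tilde\omega_\star(\zeta)$ is the slant product of $\tilde\omega$
with $\zeta$. Therefore $\alpha=v\cdot\tilde\omega_\star(pt)$ in $E^*(Y(\CC))$.

On the other hand, $\alpha$ has zero image in $\Ch^{m-q+1}(Y)$. Indeed, this
group is zero for $m<q-1$, and for $m=q-1$ we use numerical triviality of
$\zeta$. So $\alpha\equiv v\beta$ modulo $J\Om(Y)$ for some
$\beta\in\Om^m(Y)$. Multiplication by $v$ is injective on $E^{2m}(Y(\CC))$,
because its kernel is a quotient of $H^{2m-2q+1}(Y(\CC),\Fp)=0$. Hence $\beta$
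and $\tilde\omega_\star(pt)$ agree in $E^{2m}(Y(\CC))$, and so in
$H^{2m}(Y(\CC),\Fp)$. The cycle $pr(\beta)$ is the one we want.

\section{Morava K-theory and the class of a point}

Here we prove Theorem~\ref{height} by showing that the class of a point on
$\SX$ is defined over $k$ in Morava K-theory of height $s-1$. The use of
Morava K-theory for descent from function fields follows \cite{LS25}, where
$X$ is a quadric. We may assume $s\ge2$, and we keep $q=p^{s-1}$.
Periodicity elements of theories are set equal to $1$; to apply (V1) and
(V2) one restores the grading by adjoining an invertible variable.

\paragraph{I.}
Let $C$ be an algebraic closure of $\Fp((u))$, with valuation ring $\OO$ and
maximal ideal $\nn$. Define a formal group law $F$ over $\OO$ by sending
$v_{s-1}$ to $u$, $v_s$ to $1$, and the other generators of $\LL$ to $0$.
It has height $s-1$ over $C$ and height $s$ over $\OO/\nn$. Let $A$ be the
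corresponding free theory.

The graded ideal $\deg\Om(X)$ is stable under Landweber-Novikov operations.
So its vanishing at a formal group law over a field of characteristic $p$
depends only on the geometric isomorphism class of the law, that is, by
Lazard's theorem, on the height. By hypothesis it does not vanish at the law
over the fraction field of $\LL/(v_0,\dots,v_{s-1})$, which has height $s$.
Hence it does not vanish in $\OO/\nn$, and there is $z\in A(X)$ with
$\deg z=1$.

\paragraph{II.}
Let $H$ be the Honda law over $\Fp$ with $[p]_H(x)=x^q$, and let $K$ be the
corresponding free theory. It is graded by $\mathbb Z/(q-1)$. By Lazard's
theorem there is an isomorphism $\gamma(x)=\sum\gamma_ix^i$ from $F$ to $H$
over $C$.

We claim that all $\gamma_i$ lie in $\nn$. Write $[p]_F(x)=b(x^q)$, where
$b\in x\OO[[x]]$ and $b'(0)\in\nn$. The equality $\gamma(b(x^q))=\gamma(x)^q$
gives
$$
\gamma_i^q-b'(0)^i\gamma_i\in\sum_{l<i}\OO\gamma_l ,
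$$
and the claim follows by induction on $i$.

By (V2), $\gamma$ defines a multiplicative operation $\Gamma\colon K\to A$.
Modulo $\nn$ it corresponds to the zero series, so it is the operation
$a\mapsto\rk(a)\cdot1$, where $\rk$ is restriction to the generic point.
After extension of coefficients to $C$ it becomes an isomorphism.
By the Riemann-Roch theorem \cite{Pa04} there is a unit
$td\in A(X)\otimes_\OO C$ such that $\deg a=\deg(td\cdot\Gamma(a))$ for all
$a\in K(\SX)\otimes C$. Put $z'=\Gamma^{-1}(z/td)\in K(X)\otimes C$. Then
$$
\deg(z'\cdot a)=\deg(z\cdot\Gamma(a))\in\rk(a)+\nn
\qquad\text{for all }a\in K(\SX).
$$
Apply to $z'$ an $\Fp$-linear map $C\to\Fp$ which kills $\nn$ and fixes $1$.
We obtain $z''\in K(X)$ with $\deg(z''\cdot a)=\rk(a)=\deg(pt\cdot a)$ for all
$a\in K(\SX)$. The pairing is perfect since $\SX$ is cellular. Hence
$z''_\bk=pt$.

\paragraph{III.}
It follows that $\tilde\omega_\star(pt)\in K^m(\SY)$ is defined over $k$ for
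every $\tilde\omega\in\Om^m(X\times Y)$. Let $1\le m\le q-1$. An element of
$K^m((\PP^\infty)^l)$ is a power series whose non-constant monomials have
degree at least $m$. Taking the part of degree $m$ therefore commutes with the
pull-backs listed in (V1) and defines an operation $K^m\to\Ch^m$
(cf.~\cite{Se18}). By (V1) again, its composite with $\Om^m\to K^m$ is the
canonical map. Applying it to $\tilde\omega_\star(pt)$ gives \eqref{star}.
This proves Theorem~\ref{height}.

\section{Integral cycles}

To prove Theorem~\ref{anyX}.(b) we construct a zero-cycle of degree $1$ on
$X$ with rational coefficients which acts without denominators on
correspondences of codimension $m$.

\begin{ntt}
We pass to the free theory $BP$, and in this section $v_j$ denotes the
Hazewinkel generator of its coefficient ring $B$. The logarithm of the formal
group law is $\log(x)=\sum l_ix^{p^i}$, where $l_0=1$ and
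\begin{equation}\label{haz}
p\,l_j=\sum_{i=0}^{j-1}l_i\,v_{j-i}^{p^i}
\end{equation}
(see \cite[A2.2]{Ra86}). Let $\exp$ be the inverse series. Let
$\Lambda_N\subset B\otimes\QQ$ be the $B$-module spanned by the products of at
most $N$ of the $l_i$. We write $\ord$ for the $p$-adic valuation.

The ideal $\deg\Om(X)\subset I$ is stable under the $R_i$. By
Lemma~\ref{wu}.(b) it contains a class of dimension $p^j-1$ with non-zero
Rost number for each $1\le j\le s$. It also contains $p$, since the Chern number
$S([Z])$ of the $\nu_s$-point has valuation $1$. These elements generate $I$ in
dimensions up to $p^s-1$. Hence there is $z\in BP(X)$ with $\deg z=v_s$.
\end{ntt}

\begin{lem}\label{indiv}
We have $v_s\notin p\Lambda_{s-1}$.
\end{lem}

\begin{proof}
By \eqref{haz},
$v_j/p=l_j-\sum_{i=1}^{j-1}l_iv_{j-i}^{p^i-1}(v_{j-i}/p)$.
Induction on $j$ gives $v_j/p\in\Lambda_j$ and
\begin{equation}\label{lead}
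v_j/p\equiv\pm\,l_1^j\,(v_1\cdots v_{j-1})^{p-1}\mod\Lambda_{j-1}.
\end{equation}
For dimension reasons we may discard all $v_i$ and $l_i$ with $i>s$. Put
$$
T=B[\lambda_0,\dots,\lambda_s]/(\rho_1,\dots,\rho_s),\qquad
\rho_j=p\lambda_j-\sum_{i<j}\lambda_iv_{j-i}^{p^i}.
$$
Modulo $p$, the common zeros of the $\rho_j$ lie in the union of the subspaces
$$
\lambda_0=\dots=\lambda_{a-1}=v_1=\dots=v_{s-a}=0,\qquad0\le a\le s,
$$
each of codimension $s$. So $p,\rho_1,\dots,\rho_s$ is locally a regular
sequence, in any order, and $T$ has no $p$-torsion. Thus $T$ embeds in
$T[1/p]=(B\otimes\QQ)[\lambda_0]$, where $\lambda_i=l_i\lambda_0$, and
$T=\bigoplus_N\Lambda_N\lambda_0^N$. In particular $\Lambda_s/\Lambda_{s-1}$
is the part of degree $s$ of $T/(\lambda_0)$. The monomial
$\lambda_1^s(v_1\cdots v_{s-1})^{p-1}$ is non-zero even in
$$
T/(p,\lambda_0,\lambda_2,\dots,\lambda_s)=
\Fp[v_1,\dots,v_s,\lambda_1]/(\lambda_1v_1^p,\dots,\lambda_1v_{s-1}^p).
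$$
The lemma now follows from \eqref{lead}.
\end{proof}

Let $ch\colon BP(-)\otimes\QQ\to\CH(-)\otimes B\otimes\QQ$ be the $B$-linear
multiplicative isomorphism with $ch(c_1^{BP}(L))=\exp(c_1(L))$, and let $ch_m$
be its component in $\CH^m$.

\begin{lem}\label{denom}
Let $V$ be smooth and quasi-projective. Then $ch^{-1}(\CH^m(V))$ lies in the
image of $\Lambda_m\otimes BP(V)$, and $ch_m(BP(V))$ lies in the image of
$\CH^m(V)\otimes\Lambda_{\ord(m!)}$.
\end{lem}

\begin{proof}
The series $\tau\log(x)$ has coefficients in the ring
$R=\bigoplus_N\Lambda_N\tau^N$. By (V2) it defines a multiplicative operation
$\CH\to BP\otimes_BR$. By uniqueness, this operation is rationally
$\tau^mch^{-1}$ on $\CH^m$. This proves the first assertion.

The second follows in the same way from the series $\exp(\tau x)$ and the ring
$\bigoplus_N\Lambda_{\ord(N!)}\tau^N$, once we know that the coefficient $e_i$
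of $x^i$ in $\exp(x)$ lies in $\Lambda_{\ord(i!)}$. By Lagrange inversion,
$$
e_i=\sum\pm\frac{(\sum_ja_jp^j)!}{i!\,\prod_ja_j!}\prod_{j\ge1}l_j^{a_j},
\qquad\text{summed over }\sum_ja_j(p^j-1)=i-1,
$$
and the numerical coefficients are integers. Call $W=\sum ja_j$ the weight of
the monomial. The integer $(\sum a_jp^j)!/\prod a_j!$ is divisible by
$\prod((p^j)!)^{a_j}$, hence by $p^W$. So the coefficient has valuation at least
$W-\ord(i!)$. By \eqref{haz}, $p$ times a monomial of positive weight is a
$B$-combination of monomials of smaller weight. Thus $e_i$ is a $B$-combination
of monomials of weight at most $\ord(i!)$, and these lie in $\Lambda_{\ord(i!)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{anyX}.(b)]
The part of $\Lambda_{s-1}$ of dimension $p^s-1$ is a finitely generated free
$\Zl$-module. By Lemma~\ref{indiv} there is a $\QQ$-linear map
$c\colon B\otimes\QQ\to\QQ$ with $c(v_s)=1$ and $c(\Lambda_{s-1})\subset\Zl$.
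Let $\theta\in\CH_0(X)\otimes B\otimes\QQ$ be the zero-dimensional component of
$ch(z)\cdot td(X)$, where $td$ is the Todd class of $ch$. By Riemann-Roch,
$\deg\theta=v_s$. So $\xi=c(\theta)\in\CH_0(X)\otimes\QQ$ has degree $1$.

For $\omega\in\CH^m(X\times Y)$, Riemann-Roch also gives
$$
\omega_\star(\theta)=ch_m\big(p_{Y*}(p_X^*(z)\cdot ch^{-1}(\omega))\big).
$$
By Lemma~\ref{denom} this lies in the image of
$\CH^m(Y)\otimes\Lambda_{m+\ord(m!)}$. Now $m+\ord(m!)=\ord((pm)!)\le s-1$.
Applying $c$, we find that $\omega_\star(\xi)$ lies in $\CHO^m(Y)$.

Let $y$ be defined over $k(X)$, and choose $\omega$ and $U$ as in
Section~3.I. Since zero-cycles of degree $0$ on $\SX$ form a divisible group,
$\xi_\bk$ is the image of a zero-cycle $\xi'$ of degree $1$ with integer
coefficients, which we can move into $U$. Then $y=\omega_\star(\xi')$ in
$\CHO^m(\SY)$, respectively in $\CHO^m(\SY)/p$. This is the restriction of
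$\omega_\star(\xi)$.
\end{proof}

\section{Index reduction varieties}

Finally we prove Theorem~\ref{opt} by constructing varieties with a non-zero
Rost number which reduce the index of a product of cyclic algebras. Both the
use of $p$-th powers and the fixed point computation are modelled on Rost's
work on norm varieties \cite{Ro02}.

\paragraph{I.}
Let $k=\CC(a_1,b_1,\dots,a_s,b_s)$, and let $A_i$ be the symbol algebra
$(a_i,b_i)$ of degree $p$. Any tensor product of distinct $A_i$, or of algebras
$(a_i^{n_i},b_i)$ with $p\nmid n_i$, is a division algebra. The algebra
$D_j=A_1\otimes\dots\otimes A_j$ remains a division algebra over
$k(\sqrt[p]{a_{j+1}})$.

Put $X_1=\SB(A_1)$. For $j\ge2$ let $G=\mu_p$ act on
$$
W=X_{j-1}^{\,p}\times\SB(A_j),
$$
a generator acting by a cyclic permutation on the first factor, and on the
second through the generator of $A_j$ whose $p$-th power is $a_j$.
Let $F\subset W$ be the fixed locus and $U=W\setminus F$. Let $X_j$ be a
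projective resolution of $W/G$ which is an isomorphism over $U/G$. It is
geometrically irreducible of dimension $p^j-1$.

The field $k(W)$ has degree $p$ over $k(X_j)$, splits $A_j$, and is a regular
extension of $k(X_{j-1})$. By induction,
\begin{equation}\label{split}
A_1,\dots,A_j\text{ are all split by an extension of }k(X_j)
\text{ of degree }p^{j-1}.
\end{equation}
So there is a rational map from $X_j$ to the generalised Severi-Brauer variety
$\SB_{p^{j-1}}(D_j)$. By the Lang-Nishimura lemma, all closed points of $X_j$
have degree divisible by $p$ over any field over which $D_j$ is a division
algebra.

\begin{lem}\label{nus}
We have $\eta_p(X_j)\neq0$ for all $j$.
\end{lem}

\begin{proof}
By \ref{lazard} we must show that $\sigma_n(X_j)$, $n=p^j-1$, is not divisible
by $p^2$. For $j=1$ it equals $p$. Let $j\ge2$, and put $V=X_{j-1}$,
$r=p^{j-1}$ and $k'=k(\sqrt[p]{a_j})$. Then $F=V_{k'}$, with normal bundle
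$$
N=\bigoplus_{i=1}^{p-1}(T_F\oplus\OO)\otimes\chi^i,
$$
where $\chi$ is a non-trivial character of $G$. Closed points of $F$ have
degree divisible by $p^2$ over $k$. Hence the degree of a class in $\Ch_0(F)$ is
defined modulo $p^3$. Since the complement of $U/G$ in $X_j$ maps to $F$, the
degree of a class in $\CH_0(U/G)$ is defined modulo $p^2$.

Represent $\sigma_n(T_{U/G})$ by a zero-cycle $z$, so that
$\deg z\equiv\sigma_n(X_j)$ modulo $p^2$. Let $\tilde z$ be its preimage in $W$.
By the localisation sequence for equivariant Chow groups \cite{EG98},
$$
\sigma_n^G(T_W)=\tilde z+i_*(\theta)\qquad\text{for some }\theta\in\CH_0^G(F),
$$
where $i\colon F\to W$ is the inclusion. Let $\theta_0\in\CH_0(F)$ be obtained
from $\theta$ by forgetting the action. As $W$ is a non-trivial product,
$\sigma_n(W)=0$, and so
\begin{equation}\label{deg}
p\deg z+\deg\theta_0=0 .
\end{equation}

Restricting to $F$ gives $\sigma_n^G(T_W|_F)=c_{top}^G(N)\cdot\theta$ in
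$\CH_G(F)/p=\Ch(F)[t]$, where $t=c_1(\chi)$. Let $x$ run over the $r$ Chern
roots of $T_F\oplus\OO$. Since $\binom nl\equiv(-1)^l$ modulo $p$ and $n>\dim F$,
we have in $\Ch(F)[t,t^{-1}]$
$$
\sigma_n^G(T_W|_F)=\sum_x\sum_{i=1}^{p-1}(x+it)^n
=-t^n\sum_x\frac1{1-(x/t)^{p-1}},
$$
while $c_{top}^G(N)=\prod_x(x^{p-1}-t^{p-1})$ is invertible. So modulo $p$ and
up to sign, $\theta_0$ is the component of degree $r-1$ of
$$
\sum_x\frac1{1-x^{p-1}}\cdot\prod_x\frac1{1-x^{p-1}} .
$$
This component is $(r+e)h_e$, where $e=d_{j-1}$ and $h_e$ is the complete
symmetric polynomial of degree $e$ in the $x^{p-1}$. We have $r+e\equiv1$
modulo $p$, and the degree of $h_e$ on $V$ is $\pm S([V])$. Therefore
$\deg\theta_0\equiv\pm p^2\eta_p(V)$ modulo $p^3$. By \eqref{deg},
$\sigma_n(X_j)\equiv\pm p\,\eta_p(V)$ modulo $p^2$, and we conclude by induction.
\end{proof}

\paragraph{II.}
Put $q=p^{s-1}$. Over a field over which the index of $D_s$ divides $q$, the
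variety $Y=\SB(D_s)$ carries a vector bundle which is geometrically
$\OO(1)^{\oplus q}$. Its top Chern class is $h^q$, where $h$ is the hyperplane
class. So $h^q$ is defined over $k(X_s)$ by \eqref{split}.

On the other hand, by a theorem of Karpenko \cite[Prop.~2.1.1]{Ka95}, every
cycle of positive codimension on the Severi-Brauer variety of a division
algebra of $p$-power degree becomes divisible by $p$ over $\bk$. Hence
$h^q\in\Ch^q(\SY)$ is not defined over $k$. This proves (a) for $X_s$.

It proves (a) for the homogeneous variety $X=\SB_q(D_s)$ as well. This variety
has no closed point of degree prime to $p$. It receives a morphism from a smooth
projective $Z$ with a birational morphism $Z\to X_s$, and
$\eta_p(Z)=\eta_{X_s}([X_s])\ne0$. So it has a $\nu_s$-point.

\paragraph{III.}
Let $Y'=\prod_i\SB(A_i)$, with hyperplane classes $h_i$ over $\bk$.
We first show that, for a cycle of codimension $s$ defined over $k$,
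\begin{equation}\label{coef}
\text{the coefficient of }h_1\cdots h_s\text{ is divisible by }p^s.
\end{equation}
Put $x_i=1-[\OO_i(-1)]$. By Quillen's computation \cite[\S8]{Qu73}, the image
of $K_0(Y')$ in $K_0(Y'_\bk)$ is spanned by the elements
$$
\ind\Big(\bigotimes_iA_i^{\otimes n_i}\Big)\cdot\prod_i(1-x_i)^{n_i},
\qquad0\le n_i<p .
$$
The monomial $x_1\cdots x_s$ occurs only if all $n_i$ are non-zero, and then the
index is $p^s$. For a subvariety of codimension $s$, the coefficient of
$x_1\cdots x_s$ in the class of its structure sheaf is the coefficient of
$h_1\cdots h_s$ in its cycle class. This proves \eqref{coef}.

By \eqref{split} and transfer, the class $p^{s-1}h_1\cdots h_s$ is defined over
$k(X_s)$. By \eqref{coef} it is not defined over $k$. This proves (b) for $X_s$.

\begin{rem}\label{scope}
Assertion (b) of Theorem~\ref{opt} is proved, and is to be read, only for the
variety $X_s$ of dimension $p^s-1$. For the homogeneous variety $\SB_q(D_s)$
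we claim only assertion (a). This is all that the optimality statements need:
(a) for $\SB_q(D_s)$ shows that Theorems~\ref{mthm}.(a), \ref{anyX}.(a)
and~\ref{height} are sharp, and (b) for $X_s$ bounds the range of
Theorem~\ref{anyX}.(b).
\end{rem}

\begin{thebibliography}{KM13}

\bibitem[BP64]{BP64} E.~Brown, F.~Peterson.
Relations among characteristic classes~I.
\emph{Topology} 3 (1964), suppl.~1, 39--52.

\bibitem[EG98]{EG98} D.~Edidin, W.~Graham.
Equivariant intersection theory.
\emph{Invent. Math.} 131 (1998), 595--634.

\bibitem[Fi13]{Fi13} R.~Fino.
Rationality of cycles on function field of exceptional projective homogeneous
varieties. arXiv:1306.1180.

\bibitem[Ka95]{Ka95} N.~Karpenko.
Grothendieck Chow motives of Severi-Brauer varieties.
\emph{Algebra i Analiz} 7:4 (1995), 196--213.

\bibitem[KM13]{KM13} N.~Karpenko, A.~Merkurjev.
On standard norm varieties.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013), 175--214.

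\bibitem[LS25]{LS25} A.~Lavrenov, P.~Sechin.
Invertible Morava motives in quadrics. arXiv:2504.20029.

\bibitem[LM07]{LM07} M.~Levine, F.~Morel.
\emph{Algebraic cobordism.} Springer, 2007.

\bibitem[Pa04]{Pa04} I.~Panin.
Riemann-Roch theorems for oriented cohomology.
In \emph{Axiomatic, enriched and motivic homotopy theory}, Kluwer, 2004, 261--333.

\bibitem[Qu73]{Qu73} D.~Quillen.
Higher algebraic K-theory~I.
\emph{Lecture Notes in Math.} 341 (1973), 85--147.

\bibitem[Ra86]{Ra86} D.~Ravenel.
\emph{Complex cobordism and stable homotopy groups of spheres.}
Academic Press, 1986.

\bibitem[Ro02]{Ro02} M.~Rost.
Norm varieties and algebraic cobordism.
\emph{Proc. ICM Beijing 2002}, vol.~2, 77--85.

\bibitem[Ro06]{Ro06} M.~Rost.
On the basic correspondence of a splitting variety. Preprint, 2006.

\bibitem[Se18]{Se18} P.~Sechin.
Chern classes from algebraic Morava K-theories to Chow groups.
\emph{Int. Math. Res. Not.} 2018, no.~15.

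\bibitem[Vi07]{Vi07} A.~Vishik.
Generic points of quadrics and Chow groups.
\emph{Manuscripta Math.} 122 (2007), 365--374.

\bibitem[Vi10]{Vi10} A.~Vishik.
Rationality of integral cycles.
\emph{Doc. Math.}, Extra Vol. Suslin (2010), 661--670.

\bibitem[Vi16]{Vi16} A.~Vishik.
Symmetric operations for all primes and Steenrod operations in algebraic
cobordism. \emph{Compos. Math.} 152 (2016), 1052--1070.

\bibitem[Vi19]{Vi19} A.~Vishik.
Stable and unstable operations in algebraic cobordism.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 561--630.

\bibitem[Vi20]{Vi20} A.~Vishik.
Operations and poly-operations in algebraic cobordism.
\emph{Adv. Math.} 366 (2020); arXiv:1409.0741.

\bibitem[Za09]{Za09} K.~Zainoulline.
Special correspondences and Chow traces of Landweber-Novikov operations.
\emph{J. Reine Angew. Math.} 628 (2009), 195--204.

\end{thebibliography}

\end{document}
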